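# Duality and dual attainment for adapted transport in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kršek and Pammer proved duality and dual attainment for causal, bicausal and multicausal transport with Borel costs and finitely many dates. We extend their theorem to continuous time and infinite horizon, with the same hypothesis on the cost. For causal transport the filtrations are arbitrary. For bicausal and multicausal transport we need a condition on the jumps, which holds for discrete time, diffusions, Markov chains and finite-activity jump diffusions. The dual optimizer consists of static potentials and stochastic integrals whose integrands do not depend on the coupling. If medial limits exist and the cost has a two-sided integrable bound, we also obtain a multicausal dual optimizer for arbitrary filtrations.

## 1. Introduction

**Known results.** Kršek and Pammer [KP] consider finitely many dates and a Borel cost bounded above by a sum of integrable functions of the marginals. They show that causal, bicausal and multicausal transport have no duality gap, and that the dual is attained when the value is finite. This extends Kellerer's theorem [Ke] and the duality for lower semicontinuous costs in [BBLZ, EP].

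In continuous time the closest results are the following.

- Acciaio, Backhoff-Veraguas and Zalashko [ABZ, §5.2] prove causal duality, without dual attainment, for lower semicontinuous costs under a weak continuity condition on the source.
- Jiang and Lim [JL] prove compactness and primal attainment for arbitrary filtrations.
- Backhoff, Bayraktar, Ekren and Zitridis [BBEZ] characterize the causal value between a finite-state Markov chain and a diffusion.
- The quasi-sure superhedging theorems [NN, PRT, Nu] give optimal strategies for measurable claims. They concern finitely many traded martingales and families of laws stable under conditioning and pasting. Their method covers bicausal couplings of Brownian motions. Causal couplings with a prescribed target law lack this stability.

**What is new.** Theorem 1 removes the restriction to finitely many dates from the theorem of [KP]. Theorem 2 treats the filtrations that Theorem 1 leaves out. To my knowledge, neither duality for Borel costs nor dual attainment was known for general causal transport in continuous time.

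The proof in [KP] is an induction over the dates, which has no continuous-time counterpart. We replace it by a class of supermartingales whose jumps separate across the marginals. The main step, Proposition 8, is a Fatou-type closure property of this class.

## 2. Setting and results

For $i=1,\dots,N$, let $\mu^i$ be a Borel probability measure on a Polish space $\Omega^i$, with completed Borel σ-field $\mathcal F^i$. Let $\mathbb F^i=(\mathcal F^i_t)_{t\ge0}$ satisfy the usual conditions, with $\mathcal F^i_\infty=\mathcal F^i$ and $\mathcal F^i_0$ trivial. Triviality is no restriction, since we may shift time by one. Discrete time and finite horizons correspond to piecewise constant and eventually constant filtrations.

Put $\Omega=\prod\Omega^i$, $\mu=\bigotimes\mu^i$, $\mathcal F^\circ_t=\bigotimes\mathcal F^i_t$ and $\mathcal F_t=\mathcal F^\circ_{t+}$. Predictability of integrands refers to $(\mathcal F_t)$, which involves no coupling. Stochastic calculus under a given measure uses the corresponding completion. We write $\pi(f)=\int f\,d\pi$.

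Fix a nonempty set $I\subset\{1,\dots,N\}$. Let $\Pi$ be the set of couplings under which $\mathcal F^i$ is conditionally independent of $\mathcal F^\circ_t$ given $\mathcal F^i_t$, for all $t$ and all $i\in I$. Equivalently,

$$\text{every bounded }\mathbb F^i\text{-martingale, }i\in I,\text{ is an }(\mathcal F_t)\text{-martingale.}\tag{1}$$

For $N=2$, the choice $I=\{1\}$ gives causal couplings and $I=\{1,2\}$ gives bicausal ones. The choice $I=\{1,\dots,N\}$ gives multicausal couplings. Always $\mu\in\Pi$. "Quasi-surely" (q.s.) means $\pi$-a.s. for every $\pi\in\Pi$; for processes it means simultaneously in $t$. Let

$$\mathsf T(c)=\inf_{\pi\in\Pi}\pi(c).$$

**Integrators.** For each $i\in I$ fix the following objects on $\Omega^i$.

- Take a sequence of strongly orthogonal continuous martingales, with $L^2$-norms at most 1, generating the stable space of continuous square-integrable $\mathbb F^i$-martingales null at 0. Zero terms are allowed. Enumerate these martingales, over all $i\in I$, as $X^1,X^2,\dots$.
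- Take a countable algebra $(F^i_k)_k$ generating the Borel sets, and the càdlàg process $Z^i_t=(\mu^i(F^i_k\mid\mathcal F^i_t))_k$. Let $z^i_t=\Delta Z^i_t\in E:=[-1,1]^{\mathbb N}$. Let $J^i$ be the jump measure of $Z^i$ and $\nu^i$ its $\mathbb F^i$-compensator.

By (1), uniformly integrable $\mathbb F^i$-martingales remain martingales under every $\pi\in\Pi$. This applies to the $X^k$. By a monotone class argument it also shows that $\nu^i$ remains the compensator of $J^i$.

**Strategies.** A *split strategy* consists of finitely many bounded predictable processes $H^k$ and predictable functions $W^i(t,\omega,z)$, $i\in I$. We require $W^i\in G_{\rm loc}(J^i)$ [JS, II.1.27] under every $\pi\in\Pi$. Its gain is

$$\sum_kH^k\cdot X^k+\sum_{i\in I}W^i*(J^i-\nu^i).\tag{2}$$

A *strategy* $\psi$ is one sequence of split strategies whose gains converge, under every $\pi\in\Pi$, to a local martingale $M^\psi$. Convergence is locally uniform in probability. This is the usual way to integrate against infinitely many martingales [DP].

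The strategy is *admissible* if $\sup_tM^\psi_t\le\sum_ik^i$ q.s. for some $k^i\in L^1(\mu^i)$. Then $M^\psi$ is a convergent submartingale under each $\pi\in\Pi$, and $\pi(M^\psi_\infty)\ge0$.

Call a filtration *accessible* if all its stopping times are accessible. Discrete-time and Brownian filtrations are examples. Say it has *finite activity* if there are stopping times increasing to $\infty$ whose graphs a.s. cover the graph of every totally inaccessible time. Examples are the natural filtrations of non-explosive Markov chains and of Feller processes with locally finitely many jumps.

**Theorem 1.** *Assume one of the following.*

*(A) All but at most one of the filtrations $\mathbb F^i$, $i\in I$, are accessible. For causal transport this holds automatically.*

*(B) All $\mathbb F^i$, $i\in I$, have finite activity.*

*Let $c:\Omega\to[-\infty,\infty)$ be Borel, with $c\le\sum_i\ell^i$ for real-valued Borel functions $\ell^i\in L^1(\mu^i)$. Then*

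$$\mathsf T(c)=\sup\Big\{\sum_{i=1}^N\mu^i(\varphi^i):\ \varphi^i\in L^1(\mu^i),\ \psi\text{ admissible},\ \sum_{i=1}^N\varphi^i+M^\psi_\infty\le c\ \text{ q.s.}\Big\}.$$

*The supremum is attained if $\mathsf T(c)>-\infty$. If $I=\{1\}$, the optimal gain can be taken of the form*

$$M^\psi=\sum_{k=1}^\infty H^k\cdot X^k+W*(J^1-\nu^1),$$

*with predictable $H^k$ and $W$ that do not depend on $\pi$.*

With finitely many dates there are no nonzero $X^k$, and our construction needs no limit. The gain (2) is then a sum of the martingale differences $a^i_t-\int a^i_t\,dK^i_t$ of [KP], so we recover their theorem. Their description of polar sets converts the q.s. inequality into their pointwise one. Theorem 1 is proved in ZFC.

Let $\mathcal G$ be the linear span of the *elementary gains*

$$1_R\,\big(\phi-\mathbb E_{\mu^i}[\phi\mid\mathcal F^i_r]\big),\qquad i\in I,\quad r\ge0,\quad R=\prod_jR^j,\quad R^j\in\mathcal F^j_r,\tag{3}$$

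where $\phi$ is bounded and $\mathcal F^i$-measurable.

A *medial limit* is a linear functional $\operatorname{med}$ on $\ell^\infty$, lying between $\liminf$ and $\limsup$, with the following property. For uniformly bounded random variables $f_n$ on a complete probability space, $\operatorname{med}f_n$ is measurable and $\mathbb E\operatorname{med}f_n=\operatorname{med}\mathbb Ef_n$. Medial limits exist under the continuum hypothesis (Mokobodzki, see [Me]), but their existence is not provable in ZFC [La].

**Theorem 2.** *Assume that a medial limit exists. Let $I=\{1,\dots,N\}$, with arbitrary filtrations. Let $c$ be Borel with $|c|\le\sum_i\ell^i$, where the $\ell^i\ge0$ are as above. Then there is one function $s:\Omega\to[-\infty,\infty)$ such that $s\le c$ everywhere and, for every $\pi\in\Pi$, the function $s-\mathsf T(c)$ lies in the $L^1(\pi)$-closure of $\mathcal G$.*

*In particular $\pi(s)=\mathsf T(c)$ for all $\pi\in\Pi$, and $\pi$ is optimal if and only if $\pi(s=c)=1$.*

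I do not know whether Theorem 1 holds without (A) or (B), or whether Theorem 2 holds in ZFC.

**Example: the bicausal gain need not split.** Let the marginals be Brownian motions $B^1,B^2$ on $[0,1]$. For $t<1$ define

$$R_t=\int_0^t(1-u)^{-1}\,d(B^1-B^2)_u$$

pathwise, by integration by parts. Let $\tau$ be the first time $|R|=1$, and let $c=\limsup_{t\uparrow1}R_{t\wedge\tau}$. Then $|c|\le1$, and $\pi(c)=0$ for every bicausal $\pi$.

Suppose an optimal gain were $H^1\cdot B^1+H^2\cdot B^2$, with both Itô integrals defined. Equality in weak duality makes this gain a martingale and turns the dual inequality into an equality. Representing $\varphi^1,\varphi^2$ as Itô integrals then gives $R^\tau=K^1\cdot B^1+K^2\cdot B^2$ with $\int_0^1(K^i_t)^2dt<\infty$.

Now take the coupling with instantaneous correlation $1-(1-t)^2/2$. This lies in $(-1,1)$, so $K^1_t=(1-t)^{-1}$ before $\tau$. Also $R$ is a Brownian motion under this coupling, so with positive probability $|R|$ does not reach 1 before time 1. This contradicts square integrability. Hence the limit in the definition of a strategy is needed.

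## 3. Tools

Besides standard stochastic calculus [JS], we use three results.

**(F1) Mertens decomposition** [DM, Appendix I, Theorem 20]. A *strong supermartingale* is an optional process $U$, integrable at bounded stopping times, with $\mathbb E[U_\tau\mid\mathcal F_\rho]\le U_\rho$ for bounded stopping times $\rho\le\tau$. It decomposes as $U=U_0+M-A$. Here $M$ is a càdlàg local martingale, $A$ is predictable and nondecreasing, and $M_0=A_0=0$.

If $U$ is bounded below by an integrable variable, it follows that $U_\infty=\lim_tU_t$ exists. Fatou's lemma then extends the supermartingale inequality to all stopping times.

**(F2) Choquet's theorem** [DM, III.28]. Let $\mathcal K$ be a lattice of sets containing $\emptyset$. Let $\operatorname{Cap}$ be a monotone set function, continuous along increasing sequences and along decreasing sequences in $\mathcal K$. Then every $\mathcal K$-analytic set $S$ satisfies $\operatorname{Cap}(S)=\sup\{\operatorname{Cap}(K):K\in\mathcal K_\delta,\ K\subset S\}$.

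**(F3) Pathwise covariation** [Ka]. There is one Borel map on pairs of càdlàg paths that gives the covariation of any two semimartingales, under any probability measure.

We work with payoffs $\xi\ge0$ and put $P(\xi)=\sup_{\pi\in\Pi}\pi(\xi)$. Let $\mathcal R$ be the span of the indicators of measurable rectangles, and $\mathcal R_+$ its nonnegative elements.

**Lemma 3.** *(a) The set of all couplings is weakly compact, and on it $\pi\mapsto\pi(f)$ is continuous for $f\in\mathcal R+\mathcal G$. A coupling belongs to $\Pi$ if and only if it annihilates $\mathcal G$. It suffices to test (3) for a dense set of times $r$.*

*(b) If $\eta_n\in\mathcal R_+$ and $\eta_n\downarrow\eta$, then $P(\eta_n)\downarrow P(\eta)$.*

*(c) For $\eta\in\mathcal R_+$ and $\varepsilon>0$ there are $G\in\mathcal G$ and simple functions $\phi^i$ on $\Omega^i$ with $\eta\le G+\sum_i\phi^i$ and $\sum_i\mu^i(\phi^i)\le P(\eta)+\varepsilon$.*

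*Proof.* (a) Compactness is classical. For a product $f=\prod f^i$ of bounded functions, approximate each $f^i$ in $L^1(\mu^i)$ by uniformly bounded continuous functions. This approximates $\pi(f)$ uniformly over couplings, which gives continuity (see also [JL, §3]). The remaining claims follow from (1) and right-continuity of martingales.

(b) The compact sets $\{\pi\in\Pi:\pi(\eta_n)\ge\inf_mP(\eta_m)\}$ are nonempty and decreasing. Take $\pi$ in their intersection.

(c) By (a) and the minimax theorem, $P(\eta)=\inf_{G\in\mathcal G}\max_\pi\pi(\eta-G)$, where the maximum runs over all couplings. Choose a nearly optimal $G$ and a uniformly close majorant $f\in\mathcal R$ of $\eta-G$. The function $f$ is constant on the cells of a product of finite partitions. Every coupling of the cell masses lifts to a coupling of the $\mu^i$, so finite linear programming duality gives the $\phi^i$. ∎

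The next lemma is Kellerer's capacitability argument [Ke].

**Lemma 4.** *Let $L\equiv\infty$, or let $L=\sum_iL^i$ with Borel $L^i:\Omega^i\to\mathbb N_0$. Let $D$ be a monotone functional on all functions $0\le\xi\le L$, continuous along increasing sequences. Suppose $P\le D$ on measurable functions and $D\le P$ on the elements of $\mathcal R_+$ below $L$. Then $D=P$ on Borel functions.*

*Proof.* For $S\subset\Omega\times[0,\infty)$ put $\xi_S(\omega)=\sup\{r:(\omega,r)\in S\}$, with $\sup\emptyset=0$. Define $\operatorname{Cap}(S)=D(\xi_S\wedge L)$. Let $\mathcal K$ consist of the sets $\{r<\eta(\omega)\}$ with $\eta\in\mathcal R_+$. Note that $\eta\wedge L\in\mathcal R_+$.

If $\eta_n\downarrow\eta$ with $\eta_n\in\mathcal R_+$ and $\eta_n\le L$, Lemma 3(b) gives

$$D(\eta)\le\lim D(\eta_n)=P(\eta)\le D(\eta).$$

So (F2) applies, and $\operatorname{Cap}(K)=P(\xi_K\wedge L)$ on $\mathcal K_\delta$. For Borel $\xi$, the set $\{r<\xi\}=\bigcup_{q\in\mathbb Q_+}\{\xi>q\}\times[0,q)$ is $\mathcal K$-analytic. Hence $D(\xi)\le P(\xi)$. ∎

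We also need a version of the parametrized Komlós lemma of [KP, Lemma A.1], with the proof of [DS].

**Lemma 5.** *Let $\kappa^i$, $i\in I$, be probability kernels from a measurable space $S$ to $E$. Let $a^{i,n}:S\times E\to[0,\infty]$ be measurable. Then there are measurable $\bar a^i:S\times E\to[0,\infty]$ such that, at every point of $S$ and for all $(z^i)\in E^I$,*

$$\sum_i\bar a^i(z^i)\ge\liminf_n\sum_ia^{i,n}(z^i),\qquad\sum_i\kappa^i(\bar a^i)\le\liminf_n\sum_i\kappa^i(a^{i,n}).$$

*Proof.* Let $m$ denote the last $\liminf$. Where $m=\infty$, take $\bar a^i=\infty$. Elsewhere, pass to a measurably chosen subsequence with $\sum_i\kappa^i(a^{i,n})\le m+1/n$.

Let $\Phi(a)=\sum_i\kappa^i(e^{-a^i})$. Let $\gamma_n$ be its infimum over the countably many rational convex combinations of $a^n,a^{n+1},\dots$. Let $v^n$ be the first such combination with $\Phi(v^n)\le\gamma_n+1/n$. The sequence $\gamma_n$ is increasing and bounded, and for $n\le n'$,

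$$\sum_i\big\|e^{-v^{i,n}/2}-e^{-v^{i,n'}/2}\big\|^2_{L^2(\kappa^i)}=\Phi(v^n)+\Phi(v^{n'})-2\Phi\Big(\frac{v^n+v^{n'}}2\Big)\le\gamma_{n'}-\gamma_n+\frac2n .$$

So along a measurably chosen fast subsequence, each $v^{i,n}$ converges $\kappa^i$-a.s. Let $\bar a^i$ be its pointwise $\limsup$ along that subsequence. The first inequality is immediate, and the second follows from Fatou's lemma. ∎

## 4. A closed class of supermartingales

Assume (A) or (B). Relabel so that $1\in I$ and, in case (A), $\mathbb F^i$ is accessible for $i\in I\setminus\{1\}$.

Let $\mathcal Q$ be the set of probability measures that satisfy (1) and have a bounded, strictly positive density with respect to some $\pi\in\Pi$. For $Q\in\mathcal Q$ and $i\in I$, the $i$-th marginal is $\mu^i$, because $\mathcal F^i_0$ is trivial. So $\nu^i$ is still the compensator of $J^i$. The other marginals may change.

### The jump times

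Choose the $\nu^i$ as in [JS, II.1.17]. Put $\Gamma^i=\{(t,\omega):\nu^i(\{t\}\times E)>0\}$ and $\Gamma=\bigcup_{i\in I}\Gamma^i$. Then $\Gamma$ is the union of the graphs of predictable times $\tau_1,\tau_2,\dots>0$. The jumps of $Z^i$ outside $\Gamma^i$ are totally inaccessible. On $\Gamma$, let $\kappa^i_t$ be $\nu^i(\{t\}\times\cdot)$, completed to a probability measure by an atom at $0$.

In case (B) we also define $\kappa^i$ off $\Gamma$. There $Z^i$ has locally finitely many jumps, so

$$\Lambda_t=\sum_{i\in I}\nu^i\big(((0,t]\setminus\Gamma)\times E\big)$$

is finite and continuous. Disintegrating $\nu^i$ on $\Omega^i$ and taking pathwise left derivatives, we can write $1_{\Gamma^c}\nu^i(dt,dz)=k^i_t(dz)\,d\Lambda_t$. Here the $k^i$ are predictable kernels on $E\setminus\{0\}$ with $\sum_ik^i_t(E)\le1$. Off $\Gamma$, put

$$\kappa^i=\tfrac12k^i+\big(1-\tfrac12k^i(E)\big)\delta_0 .$$

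None of these objects depends on a coupling.

**Lemma 6.** *Let $Q\in\mathcal Q$. On an extension of the filtered probability space in which martingales remain martingales, there is a locally finite optional set $\Gamma'\subset(0,\infty)\times\Omega$, disjoint from $\Gamma$, with the following properties. With $\Theta=\Gamma\cup\Gamma'$,*

$$\mathbb E_Q\sum_{t\in\Theta}a(t,z^i_t)=\mathbb E_Q\sum_{t\in\Theta}\kappa^i_t(a(t,\cdot))\tag{4}$$

*for all $i\in I$ and all predictable functions $a\ge0$ on the extension. In case (A), $\Gamma'=\emptyset$ and $z^i=0$ off $\Theta$ for $i\ne1$. In case (B), $z^i=0$ off $\Theta$ for all $i\in I$.*

*Proof.* At a predictable time $\tau$ with graph in $\Gamma$, the law of $z^i_\tau$ given $\mathcal F_{\tau-}$ is $\kappa^i_\tau$ [JS, II.1.11]. This proves (4) for $\Gamma$ and settles case (A).

In case (B), let $n_t$ count the times in $(0,t]\setminus\Gamma$ at which some $z^i$ is nonzero. Its compensator $\Lambda^Q$ satisfies $d\Lambda^Q\le d\Lambda$. Adjoin a process $n'$ that, conditionally on $\mathcal F_\infty$, is Poisson with the continuous mean function $2\Lambda-\Lambda^Q$. Enlarge the filtration progressively by $n'$.

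The mean function is adapted, so martingales remain martingales and $n'$ has compensator $2\Lambda-\Lambda^Q$. Almost surely $n'$ jumps neither on $\Gamma$ nor together with $n$. Let $\Gamma'$ be the set of jumps of $n+n'$.

The random measure $\sum_{t\in\Gamma'}\delta_{(t,z^i_t)}$ has compensator $k^i\,d\Lambda$ on $\{z\ne0\}$. Its total mass process has compensator $2\Lambda$. So its compensator is $2\kappa^i\,d\Lambda$, and over $\Gamma'$ both sides of (4) equal $\mathbb E_Q\int2\kappa^i_t(a)\,d\Lambda_t$. ∎

### Certificates

A *certificate* consists of:

- a function $g=\sum_{j\notin I}g^j$ with $0\le g^j\in L^1(\mu^j)$;
- a real predictable process $b\ge0$ with $b_0=0$ and $b\le g$ q.s.;
- predictable functions $a^i$, $i\in I$, with values in $[0,\infty]$.

We require that

$$U_t=\sum_{i\in I}a^i(t,z^i_t)-b_t\tag{5}$$

starts q.s. at a constant $u_0\ge0$ and is a strong supermartingale under every $Q\in\mathcal Q$. Note that $U\ge-g$ q.s.

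The *price* of the certificate is $u_0+\sum_{j\notin I}\mu^j(g^j)$, and its *payoff* is $g+U_\infty$. Certificates form a convex set. For any $\xi:\Omega\to[0,\infty]$, let $D(\xi)$ be the infimum of the prices of certificates whose payoff is at least $\xi$ q.s. By (F1), $P\le D$ on measurable functions.

**Lemma 7.** *$D\le P$ on $\mathcal R_+$.*

*Proof.* First, every bounded $\mathbb F^i$-martingale $Y$ has the form $y(t,z^i_t)$ for a predictable function $y$. Indeed, Doob's inequality gives finite linear combinations $\lambda^n\cdot Z^i$ that converge to $Y$ uniformly a.s. Hence $Y_t=Y_{t-}+\liminf_n\lambda^n\cdot z^i_t$.

Given $\eta\in\mathcal R_+$, take $G$ and $\phi^i$ from Lemma 3(c). For $i\in I$, absorb $\phi^i-\mu^i(\phi^i)$ into $G$. After collecting constants we have

$$\eta\le g+u_0+G\ \text{ q.s.},\qquad \operatorname{ess\,inf}g^j=0,\qquad u_0+\sum_j\mu^j(g^j)\le P(\eta)+\varepsilon .$$

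Replace each term (3) of $G$ by the process $1_R(Y_t-Y_{t\wedge r})$, where $Y_t=\mathbb E_{\mu^i}[\phi\mid\mathcal F^i_t]$. Adding $u_0$ gives a process $U$ that is a bounded martingale under every $Q\in\mathcal Q$.

Under the product measure $\mu$, the process $U$ remains a martingale if the coordinates $j\notin I$ are revealed at time 0. So $U_t+g\ge0$ $\mu$-a.s. for every $t\le\infty$. In particular $u_0\ge0$.

It remains to obtain the form (5). Let $0=t_0<\dots<t_m=\infty$ contain the times $r$ used in $G$. For each $l<m$, partition $\Omega$ into finitely many rectangles $R=\prod R^j$, with $R^j\in\mathcal F^j_{t_l}$, such that

$$U_t=\sum_{i\in I}Y^i_t\quad\text{on }[t_l,t_{l+1}]\times R.$$

Here the $Y^i$ are bounded $\mathbb F^i$-martingales depending on $l$ and $R$. Rectangles with $\mu(R)=0$ are null under every coupling, and we ignore them.

On $(t_l,t_{l+1}]\times R$ put $b=b_R:=\sum_{j\notin I}\operatorname{ess\,inf}_{R^j}g^j$. Since $\mu$ is a product measure,

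$$\sum_{i\in I}\operatorname*{ess\,inf}_{R^i}Y^i_{t_{l+1}}+b_R\ge0 .$$

So we can add to the $Y^i$ constants with sum $b_R$ such that $Y^i_{t_{l+1}}\ge0$ a.s. on $R^i$. By the martingale property, $Y^i\ge0$ on $[t_l,t_{l+1}]\times R^i$. Write $Y^i_t=y^i(t,z^i_t)$ and take $a^i=(y^i)^+$ on $(t_l,t_{l+1}]\times R$. At $t=0$ take $a^i=u_0/|I|$ and $b=0$. ∎

**Proposition 8.** *Given certificates $(g^n,b^n,a^{i,n})$ whose prices converge to $p<\infty$, there is a certificate with price at most $p$ and*

$$g+U_\infty\ge\liminf_n\,(g^n+U^n_\infty)\quad\text{q.s.}$$

*Proof.* **Step 1: the static part.** Pass to forward convex combinations, which does not decrease the $\liminf$. By the Komlós lemma [DS], we may assume $u^n_0\to u_0$ and $g^{j,n}\to g^j$ $\mu^j$-a.s. Fatou's lemma gives $u_0+\sum\mu^j(g^j)\le p$. Also $g^*:=\sup_ng^n<\infty$ q.s.

Let $b=\limsup b^n$ where this is finite, and $b=0$ elsewhere. Then $b\le g$ q.s.

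Put $\tilde a^{1,n}=a^{1,n}+(b-b^n)^+$, and $\tilde a^{i,n}=a^{i,n}$ for $i\ne1$. Write $\underline U=\liminf U^n$. Where $\kappa$ is defined, write $\hat U^n=\sum_i\kappa^i(a^{i,n})-b^n$. Since $(b-b^n)^-\to0$ q.s., we have q.s.

$$\underline U+b=\liminf_n\sum_i\tilde a^{i,n}(z^i),\qquad\liminf_n\hat U^n+b=\liminf_n\sum_i\kappa^i(\tilde a^{i,n}).$$

**Step 2: the functions $a^i$.** Where $\kappa$ is defined, let $\bar a^i$ be given by Lemma 5, applied to $\tilde a^{i,n}$ with the predictable σ-field. On $\Gamma$ put $a^i=\bar a^i$.

Off $\Gamma$, in case (A), put

$$a^1(z)=\liminf_n\Big(\tilde a^{1,n}(z)+\sum_{i\ne1}\tilde a^{i,n}(0)\Big),\qquad a^i=0\quad(i\ne1).$$

Off $\Gamma$, in case (B), let $v=\liminf_n\sum_i\tilde a^{i,n}(0)$ and distinguish two cases.

- If $\sum_i\kappa^i(\bar a^i)=\infty$, put $a^i(0)=v/|I|$ and $a^i(z)=\infty$ for $z\neq0$.
- Otherwise each $\bar a^i(0)$ is finite, because $\kappa^i(\{0\})\ge\frac12$. Split $\delta=\sum_i\bar a^i(0)-v\ge0$ as $\sum_i\delta^i$, with $\delta^i$ proportional to $\bar a^i(0)$. Put $a^i=\bar a^i-\delta^i+\delta1_{\{z\ne0\}}$.

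In the second case $a^i\ge0$ and $\sum_ia^i(0)=v$. If some $z^i\ne0$, then $\sum_ia^i(z^i)\ge\sum_i\bar a^i(z^i)$. Finally $\sum_i\kappa^i(a^i)\le\sum_i\kappa^i(\bar a^i)$, because $\sum_i\kappa^i(z\ne0)\le1$.

Define $U$ by (5), and put $\hat U=\sum_i\kappa^i(a^i)-b$. These definitions do not involve $Q$. Now fix $Q\in\mathcal Q$ and take $\Theta$ from Lemma 6. By construction, $Q$-a.s.,

$$U\ge\underline U,\qquad U=\underline U\ \text{ off }\Theta,\qquad\hat U\le\liminf_n\hat U^n\ \text{ on }\Theta.\tag{6}$$

In particular $U_0=u_0$.

**Step 3: localization.** For $r>0$ let

$$\sigma=\sigma_r=\inf\{t:Q(g^*>r\mid\mathcal F_t)\ge\tfrac12\}.$$

Doob's inequality gives $Q(\sigma_r<\infty)\le2Q(g^*>r)\to0$ as $r\to\infty$. The process $b^*=\sup_nb^n$ is predictable, and $1_{\{b^*>r\}}\le1_{\{g^*>r\}}$. Taking predictable projections gives

$$1_{\{b^*_t>r\}}\le Q(g^*>r\mid\mathcal F_{t-})\le\tfrac12\qquad(0<t\le\sigma).$$

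So $b^*\le r$ on $[0,\sigma]$. There $U^n,\hat U^n,U,\hat U$ are all at least $-r$.

**Step 4: the supermartingale property.** Work on the extension. By (F1), the $U^n$ remain strong supermartingales there.

Let $\Theta_k$ consist of $\tau_1,\dots,\tau_k$ and the first $k$ points of $\Gamma'$. It is the intersection of $\Theta$ with a predictable set, so (4) also holds for $\Theta_k$. Let $U^{(k)}$ equal $U$ on $\Theta_k$ and $\underline U$ elsewhere. By (6), $U^{(k)}\uparrow U$.

Let $\rho\le\tau\le\sigma$ be bounded stopping times. Let $\theta$ be the first point of $\Theta_k$ strictly after $\rho$, and let $B=\{\theta\le\tau\}$. Apply (4) with the predictable factors $1_F1_{(\rho,\tau\wedge\theta]}$, $F\in\mathcal F_\rho$. This gives

$$\mathbb E_Q[1_BU_\theta\mid\mathcal F_\rho]=\mathbb E_Q[1_B\hat U_\theta\mid\mathcal F_\rho],\tag{7}$$

and the same identity holds for each $U^n$. Hence

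$$\mathbb E_Q[1_{B^c}U^n_\tau+1_B\hat U^n_\theta\mid\mathcal F_\rho]=\mathbb E_Q[U^n_{\tau\wedge\theta}\mid\mathcal F_\rho]\le U^n_\rho .$$

Fatou's lemma, (6) and (7) yield

$$\mathbb E_Q[1_{B^c}\underline U_\tau+1_BU_\theta\mid\mathcal F_\rho]\le\underline U_\rho\le U^{(k)}_\rho .$$

On $\{\tau>\rho\}$ the integrand equals $U^{(k)}_{\tau\wedge\theta}$. Therefore

$$\mathbb E_Q[U^{(k)}_{\tau\wedge\theta}\mid\mathcal F_\rho]\le U^{(k)}_\rho,$$

which holds trivially on $\{\tau=\rho\}$ as well.

Repeat the argument with $\tau\wedge\theta$ in place of $\rho$. After at most $2k+1$ steps we reach $\tau$. Letting $k\to\infty$ gives $\mathbb E_Q[U_\tau\mid\mathcal F_\rho]\le U_\rho$.

Now let $r\to\infty$ and use Fatou's lemma with $U\ge-g\in L^1(Q)$. This shows that $U$ is a strong supermartingale on the extension. Since $U$ is optional in the original filtration, it is one there too.

**Step 5: the payoff.** Fatou's lemma gives

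$$U_{t\wedge\sigma}\ge\liminf_nU^n_{t\wedge\sigma}\ge\mathbb E_Q\big[\liminf_nU^n_\sigma\mid\mathcal F_t\big].$$

Letting $t\to\infty$ gives $U_\infty\ge\liminf_nU^n_\infty$ on $\{\sigma_r=\infty\}$. Finally let $r\to\infty$. ∎

Proposition 8 shows that $D$ is continuous along increasing sequences, and that the infimum defining $D$ is attained when finite. Lemmas 4 and 7 now give:

**Corollary 9.** *For every Borel $\xi\ge0$ with $P(\xi)<\infty$, some certificate has price $P(\xi)$ and payoff at least $\xi$ q.s.*

## 5. Proof of Theorem 1

Weak duality follows from $\pi(M^\psi_\infty)\ge0$. This also settles the case $\mathsf T(c)=-\infty$.

Otherwise apply Corollary 9 to $\xi=\sum\ell^i-c$. Under $\pi\in\Pi$, write $U=u_0+M-A$ by (F1). Then

$$-M\le u_0+g,\qquad\sum_i\ell^i-g-u_0-M_\infty\le c\qquad\pi\text{-a.s.}$$

The static part $\sum_i\ell^i-g-u_0$ has integral $\mathsf T(c)$. It remains to find a strategy, independent of $\pi$, whose gain is $M=M^c+M^d$. Its negative is then admissible and optimal.

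**Step 1: the jumps.** Let ${}^p$ denote predictable projection, and put $V=U+b=\sum_ia^i(z^i)$. Since ${}^p(\Delta M)=0$,

$${}^pV=u_0+M_--A+b,\qquad\Delta M=V-{}^pV .$$

The nonnegative process ${}^pV$ is locally bounded, because $b$ is, by the argument of Step 3 in Proposition 8.

We also have ${}^pV=\sum_i\check a^i$, where $\check a^i=\kappa^i(a^i)$ on $\Gamma$ and $\check a^i=a^i(0)$ off $\Gamma$. So $a^i(z^i)$ and $\check a^i$ are q.s. finite. Replacing the infinite values of $a^i$ by 0 changes neither of them, q.s.

Put $W^i(t,z)=a^i(t,z)-a^i(t,0)$. The jump process associated with $W^i$ in [JS, II.1.27] is

$$\widetilde W^i_t:=W^i(t,z^i_t)-\int W^i(t,z)\,\nu^i(\{t\}\times dz)=a^i(t,z^i_t)-\check a^i_t .$$

Thus

$$\sum_i\widetilde W^i=\Delta M,\qquad|\widetilde W^i|\le V+{}^pV\le|\Delta M|+2\,{}^pV.\tag{8}$$

By definition, $W^i\in G_{\rm loc}(J^i)$ if $(\sum_{s\le\cdot}(\widetilde W^i_s)^2)^{1/2}$ is locally integrable. In that case $W^i*(J^i-\nu^i)$ is the purely discontinuous local martingale with jumps $\widetilde W^i$. So for $I=\{1\}$, (8) directly gives $M^d=W^1*(J^1-\nu^1)$.

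In general, let $S_n$ be the union of $\Gamma^c$ and the graphs of $\tau_1,\dots,\tau_n$. The process $1_{S_n}\widetilde W^i$ is nonzero at only locally finitely many times. This holds for all $i\in I$ in case (B), and for $i\ne1$ in case (A). For these $i$, the bound in (8) gives $1_{S_n}W^i\in G_{\rm loc}(J^i)$. In case (A), the identity in (8) then gives the same for $i=1$.

Comparing jumps and using dominated convergence for stochastic integrals,

$$\sum_i(1_{S_n}W^i)*(J^i-\nu^i)=1_{S_n}\cdot M^d\longrightarrow M^d .$$

**Step 2: $M^c$ lies locally in the stable space generated by the $X^k$.** We use the Girsanov argument of El Karoui and Quenez [EQ].

Let $M^\perp$ be the Kunita–Watanabe component of $M^c$ orthogonal to all $X^k$. Let $Y$ be a bounded $\mathbb F^i$-martingale, $i\in I$. Its continuous part lies in the stable space generated by the $X^k$. Its remaining part has pure-jump quadratic variation in either filtration. Hence $[M^\perp,Y]=0$.

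Stop $M^\perp$ so that it and its bracket are bounded. For $\lambda>0$, the measure $Q=\mathcal E(\lambda M^\perp)_\infty\,\pi$ then belongs to $\mathcal Q$. Under $Q$,

$$U=u_0+\big(M-\lambda\langle M^\perp\rangle\big)-\big(A-\lambda\langle M^\perp\rangle\big),$$

and the first bracketed term is a local martingale. Compare this with the decomposition (F1) under $Q$. A predictable local martingale of finite variation is constant, so $A-\lambda\langle M^\perp\rangle$ is nondecreasing. Letting $\lambda\to\infty$ gives $M^\perp=0$.

**Step 3: integrands independent of $\pi$.** As in [NN], we read the integrands off pathwise covariations. The right-limit process $U_+=u_0+M-A_+$ is a semimartingale, with $[U_+,X^k]=\langle M^c,X^k\rangle$.

For rational $q$, rebuild $U_+$ on $[0,q)$ from the values of $U$ at rational times, and extend it by its left limit at $q$. Use the zero path if these values are unbounded or cross a rational interval infinitely often. By (F3), we get an $\mathcal F_q$-measurable variable equal to $\langle M^c,X^k\rangle_q$ under every $\pi$. Taking the $\limsup$ along left dyadic approximations of $t$ gives one predictable version of $\langle M^c,X^k\rangle$, valid under every $\pi$. Do the same for $\langle X^k,X^l\rangle$.

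All these processes are absolutely continuous with respect to

$$C_t=t+\sum_k2^{-k}\langle X^k\rangle_t.$$

Left difference quotients give real predictable densities $\beta^k$ of $\langle M^c,X^k\rangle$ and $\alpha^{kl}$ of $\langle X^k,X^l\rangle$, again valid under every $\pi$. With $\dagger$ denoting the Moore–Penrose inverse, put $h^0=0$ and

$$h^m=(\alpha^{kl})_{k,l\le m}^\dagger\,(\beta^k)_{k\le m}.$$

The vector integral $h^m\cdot(X^1,\dots,X^m)$ is the Kunita–Watanabe projection of $M^c$ on $X^1,\dots,X^m$. By Step 2, its remainder has bracket $\int r^m\,dC$, where $r^m\downarrow0$ for $dC\,d\pi$-almost every point.

Let $m_n=\max\{m\le n:|h^m|\le n\}$. This process is predictable and tends to $\infty$ pointwise. So $H^n=h^{m_n}$, padded with zeros, is bounded and predictable. By dominated convergence,

$$\Big\langle M^c-\sum_{k\le n}H^{n,k}\cdot X^k\Big\rangle_t=\int_0^tr^{m_n}\,dC\longrightarrow0\quad\text{a.s.}$$

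The split strategies $(H^n,(1_{S_n}W^i)_i)$ therefore form a strategy with gain $M$.

If $I=\{1\}$, then $\alpha$ is diagonal. In that case $M^c=\sum_kH^k\cdot X^k$ with $H^k=(\beta^k/\alpha^{kk})1_{\{\alpha^{kk}>0\}}$. ∎

## 6. Proof of Theorem 2

Put $\xi=\sum\ell^i-c$, $L^i=\lceil2\ell^i\rceil$ and $L=\sum L^i$. Then $0\le\xi\le L$. For $\lambda\ge1$ let

$$w(\lambda)=2\sum_i\mu^i\big((L^i-\sqrt\lambda)^+\big)+\frac{N(2\mu(L)+1)}{\sqrt\lambda}.$$

This tends to 0 as $\lambda\to\infty$. The key estimate is a uniform integrability bound on dual potentials that does not depend on the number of dates.

**Lemma 10.** *Let $\eta\in\mathcal R_+$ with $\eta\le L$. There are constants $p_n$ and functions $s_n\in p_n+\mathcal G$ such that $s_n\ge\eta$ everywhere, $\limsup p_n\le P(\eta)$, and*

$$\pi\big((s_n-(N^2+1)\lambda)^+\big)\le w(\lambda)+3/n\qquad(\pi\in\Pi,\ \lambda\ge1).$$

*Proof.* Take increasing finite grids with dense union. Write the $n$-th grid as $0=t_0<\dots<t_m=\infty$. Put $\varepsilon=1/n$, $\delta=\varepsilon/(2m)$, $L^i_l=\mathbb E_{\mu^i}[L^i\mid\mathcal F^i_{t_l}]$ and $L_l=\sum_iL^i_l$.

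**Construction.** We define $V_m=\eta,V_{m-1},\dots,V_0$ backwards, with $0\le V_l\le L_l$ q.s. Suppose $V_l$ takes the value $v(\mathbf j)$ on $B_{\mathbf j}=\prod_iB^i_{j_i}$, where $(B^i_j)_j\subset\mathcal F^i_{t_l}$ are finite partitions.

For probability vectors $q=(q^i_j)$, let $\Psi(q)$ be the maximal integral of $v$ over couplings of $q^1,\dots,q^N$. Linear programming duality gives

$$\Psi(q)=\min_{a\in\mathcal A}\langle a,q\rangle,\qquad\mathcal A=\Big\{a:\ 0\le a^i_j\le\max v,\ \ \sum_ia^i_{j_i}\ge v(\mathbf j)\text{ for all }\mathbf j\Big\}.$$

The bounds on $a$ cost nothing. Since $v\ge0$, we can shift the $a^i$ by constants with sum zero to make them nonnegative, and then truncate.

Now take $q^i_j=\mu^i(B^i_j\mid\mathcal F^i_{t_{l-1}})$. Choose versions that are probability vectors, vanish for null $B^i_j$, and are constant if $l=1$. Choose finite partitions in the $\mathcal F^i_{t_{l-1}}$, trivial if $l=1$, such that on each product cell $\langle a,q\rangle$ oscillates by at most $\delta$ for all $a\in\mathcal A$.

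On each cell pick one value $\bar q$ of $q$ and a minimizer $a$ for $\bar q$. Put $V_{l-1}=(\Psi(\bar q)-\delta)^+$. Then

$$V_{l-1}\le\Psi(q)\le\langle a,q\rangle\le V_{l-1}+2\delta.\tag{9}$$

Let $y^i_j=\operatorname{ess\,inf}_{B^i_j}L^i_l$. Since $V_l\le L_l$ $\mu$-a.s., we have $v(\mathbf j)\le\sum_iy^i_{j_i}$ on non-null cells. Thus $V_{l-1}\le\langle y,q\rangle\le L_{l-1}$ q.s., which completes the induction.

Put $e_l=\sum_{i,j}a^i_j1_{B^i_j}-V_l\ge0$ and $d_l=\sum_{i,j}a^i_j(1_{B^i_j}-q^i_j)\in\mathcal G$. Let $p_n=V_0+\varepsilon$ and $s_n=p_n+\sum_ld_l$. Since $d_l=V_l+e_l-\langle a,q\rangle$, summing (9) gives, for every $\pi\in\Pi$,

$$\eta+\sum_le_l\le s_n\le\eta+\sum_le_l+\varepsilon,\qquad\mathbb E_\pi\Big[\eta+\sum_{k>l}e_k\Bigm|\mathcal F_{t_l}\Big]\le L_l+\varepsilon.\tag{10}$$

**Price.** Let $\gamma_l$ be an optimal coupling for $\Psi(q)$, chosen as a Borel function of $q$. Put $\zeta_l=\gamma_l(\mathbf j)/\prod_iq^i_{j_i}$ on $B_{\mathbf j}$, with $0/0=0$. The marginal conditions on $\gamma_l$ give

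$$\mathbb E_\mu[\zeta_l\mid\mathcal F^\circ_{t_{l-1}}\vee\mathcal F^i]=1\quad\text{for each }i.$$

Hence $\pi_n=(\prod_l\zeta_l)\mu$ is a coupling that annihilates (3) at the grid times. Moreover $\pi_n(V_l)=\pi_n(\Psi(q))\ge\pi_n(V_{l-1})$, so $V_0\le\pi_n(\eta)$. By Lemma 3(a), all cluster points of $(\pi_n)$ lie in $\Pi$. Therefore $\limsup p_n\le P(\eta)$.

**Tails.** On non-null cells,

$$v\le v\wedge N\lambda+(v-N\lambda)^+\le\sum_i\big(a^i\wedge N\lambda+(y^i-\lambda)^+\big).$$

This bounds $\Psi(q)$ from above. With (9) it gives $\langle(a-N\lambda)^+,q\rangle\le\langle(y-\lambda)^+,q\rangle+2\delta$. So for $\pi\in\Pi$,

$$\mathbb E_\pi[(e_l-N^2\lambda)^+\mid\mathcal F_{t_{l-1}}]\le2\delta+\sum_i\mathbb E_\pi[(L^i_l-\lambda)^+\mid\mathcal F_{t_{l-1}}].\tag{11}$$

Let $\tau$ be the first $l\ge1$ with $e_1+\dots+e_l>\lambda$ or $L_l>\lambda$. By (10) and the inequalities of Markov and Doob,

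$$\pi(\tau<\infty)\le(2\mu(L)+1)/\lambda.$$

Multiply (11) by $1_{\{\tau\ge l\}}$, integrate and sum over $l$. Since $L^i_l\le\lambda$ for $1\le l<\tau$, Jensen's inequality gives

$$\pi\big((e_\tau-N^2\lambda)^+1_{\{\tau<\infty\}}\big)\le\varepsilon+\sum_i\mu^i((L^i-\lambda)^+).$$

On $\{\tau=\infty\}$ we have $\eta+\sum e_l\le2\lambda$. Hence

$$(s_n-(N^2+1)\lambda)^+\le\varepsilon+1_{\{\tau<\infty\}}\Big((e_\tau-N^2\lambda)^++\eta+\sum_{k>\tau}e_k\Big).$$

By (10), the expectation is at most $3\varepsilon+\sum_i\mu^i((L^i-\lambda)^+)+\pi(L1_{\{\tau<\infty\}})$. The bound $L\le N\sqrt\lambda+\sum_i(L^i-\sqrt\lambda)^+$ finishes the proof. ∎

We now combine medial limits with capacitability, as in [BCK]. Let $\mathcal S$ be the set of functions $s:\Omega\to[0,\infty]$ for which there is a constant $p(s)$ such that, for every $\pi\in\Pi$:

- $s-p(s)$ lies in the $L^1(\pi)$-closure of $\mathcal G$;
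- $\pi((s-(N^2+1)\lambda)^+)\le w(\lambda)$ for all $\lambda\ge1$.

Let $(s_n)$ be a sequence in $\mathcal S$ with $p_n=p(s_n)$, or a sequence from Lemma 10. Put

$$s=\sup_K\operatorname{med}_n(s_n\wedge K).$$

Then $s\ge\liminf s_n$ everywhere. The sequence $(s_n)$ is uniformly integrable under each $\pi\in\Pi$, so

$$\pi(hs)=\operatorname{med}_n\pi(hs_n)\qquad\text{for all }h\in L^\infty(\pi).$$

Taking $h$ in the annihilator of $\mathcal G$, the Hahn–Banach theorem shows that $s-\operatorname{med}p_n$ lies in the closure of $\mathcal G$. Taking $h=1_{\{s>(N^2+1)\lambda\}}$ gives the tail bound. So $s\in\mathcal S$ and $p(s)\le\limsup p_n$.

For $0\le f\le L$ define $D'(f)=\inf\{p(s):s\in\mathcal S,\ s\ge f\}$. The preceding paragraph shows that $D'$ is continuous along increasing sequences and attained when finite. With Lemma 10, it also shows that $D'\le P$ on the elements of $\mathcal R_+$ below $L$. Finally $P\le D'$ on measurable functions, because $\pi(s)=p(s)$.

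By Lemma 4 there is $s'\in\mathcal S$ with $s'\ge\xi$ and $p(s')=P(\xi)$. Each $\ell^i-\mu^i(\ell^i)$ lies in the closure of $\mathcal G$. So $s=\sum_i\ell^i-s'$ has the required properties. ∎
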